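\documentclass[11pt]{amsart}
\usepackage{geometry}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\mfs}{\mathfrak{s}}
\newcommand{\mft}{\mathfrak{t}}
\newcommand{\ud}{\underline{d}}
\newcommand{\dmax}{\underline{d}_{\max}}
\newcommand{\lk}{\operatorname{lk}}
\newcommand{\diag}{\operatorname{diag}}

\title[A short proof of the linking number obstruction]{A short proof of the linking number obstruction to satellite homomorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Lidman, Miller, and Pinz\'on-Caicedo showed that a sign condition on linking numbers in a cyclic branched cover prevents a satellite operation from being a homomorphism of the smooth concordance group. We give a short proof, which applies one correction term inequality to one 4-manifold. It uses neither claspers nor the Torelli group, and it removes their hypothesis on the homology classes of the lifted curves.
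\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A \emph{pattern} is an oriented knot $P\subset S^1\times D^2$. Tying the solid torus into a knot $K$ with the zero framing produces the satellite $P(K)$, and $K\mapsto P(K)$ descends to a self-map of the smooth concordance group $\mathcal C$. These maps are expected to be additive only for trivial reasons.

\begin{conjecture}[Hedden; see \cite{HP}]
A pattern that induces a homomorphism of $\mathcal C$ acts as zero, as the identity, or by reversing orientation.
\end{conjecture}

Additivity was ruled out for the Whitehead pattern by Gompf \cite{Gompf}, for cables by Hedden \cite{Hedden}, and for the Mazur pattern by Levine \cite{Levine}. Miller \cite{Miller} gave an obstruction based on Casson--Gordon signatures. Lidman, Miller, and Pinz\'on-Caicedo \cite{LMP} then found a criterion in terms of linking numbers. Cahn and Kjuchukova \cite{CK} evaluated it on many patterns, and Johanningsmeier, Kim, and Miller \cite{JKM} used it to settle the conjecture for even winding numbers not divisible by~$8$. The purpose of this note is to simplify the proof of that criterion.

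Write $U$ for the unknot, $-K$ for the reverse mirror image of $K$, and $\Sigma_q(K)$ for the $q$-fold cyclic branched cover. Let $q$ be a prime power dividing the winding number of $P$, which may be zero. The curve $\eta=\{*\}\times\partial D^2$ has $q$ lifts $\eta_1,\dots,\eta_q$ to the rational homology sphere $\Sigma_q(P(U))$. We orient them by lifting an orientation of $\eta$.

\begin{theorem}\label{thm:main}
Let $P$ be a pattern and $q$ a prime power dividing its winding number. Assume that the rational numbers $\lk(\eta_i,\eta_j)$, $i\neq j$, are nonnegative and not all zero. Then
\[
P(T_{2,2k+1})\,\#\,P(-T_{2,2k+1})
\]
is not smoothly slice for any sufficiently large $k$. In particular, $P$ does not induce a homomorphism of $\mathcal C$.
\end{theorem}

This contains Theorems 1.2 and 1.4 of \cite{LMP}, in the numbering of the arXiv version. The first of these assumes in addition that the $\eta_i$ are null-homologous. The second assumes that the order $n$ of $[\eta_1]$ is odd, or that the winding number is a nonzero multiple of $n$. No such assumption is needed here.

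A pattern $P$ induces a \emph{pseudo-homomorphism} if $P(U)$ is slice and $P(K)\#P(-K)$ is slice for every $K$. Theorem~\ref{thm:main} excludes this weaker property too. It also gives the following statement about the composite pattern $P\circ R$, for which $(P\circ R)(K)=P(R(K))$. The case where $n$ divides the winding number of $R$ is \cite[Theorem 1.5]{LMP}.

\begin{corollary}\label{cor:comp}
If $P$ is as in Theorem~\ref{thm:main} and $R$ is a pattern of nonzero winding number, then $P\circ R$ does not induce a pseudo-homomorphism.
\end{corollary}

\subsection{Proof strategy for Theorem~\ref{thm:main}}

The cover $\Sigma_q(P(K))$ consists of $q$ copies of the exterior of $K$ and a piece $M$ that depends only on $P$ and $q$. The argument in \cite{LMP} converts $M$ to a standard model coming from the $(2,1)$-cable. This requires a special surgery presentation, a sequence of twists, Matveev's theorem on clasper surgery, and uniform bounds for $d$-invariants under null-homologous and Torelli surgeries. A further argument treats lifts that are not null-homologous.

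We leave $M$ as it is and split it off. Let $K=T_{2,2k+1}$, and suppose that $\Sigma_q(P(K))\#\Sigma_q(P(-K))$ bounds a rational homology ball. Attach a 2-handle to this ball along one curve in each of the $2q$ gluing tori. On the $-K$ side we use meridians, which erases the companion. On the $K$ side we use the slopes $m,-1,\dots,-1$ for a fixed large $m$. The linking hypothesis makes the resulting 4-manifold negative semidefinite, and its boundary is
\[
N\,\#\,S^3_m(K)\,\#\,\bigl(\#^{q-1}S^3_{-1}(K)\bigr),
\]
with $N$ independent of $k$. As $k$ grows, the correction terms of this boundary tend to $-\infty$, while the 4-manifold bounds them from below.

\begin{remark}
Several ingredients are borrowed. The test knots, the use of correction terms of their branched covers, Lemma~\ref{lem:semidef} in its row-sum form, and the behavior of linking numbers under composition come from \cite{LMP}. Attaching a 2-handle along a slope in a gluing torus, with its sign controlled by a rational linking number, is a construction of Hedden and Pinz\'on-Caicedo \cite[Section 2]{HP}. They used it for double covers together with instanton gauge theory, and Proposition~\ref{prop:surgery} is the version with one handle on each torus. The inequality we apply is due to Behrens and Golla \cite{BG}. It also enters \cite{LMP}, through the theorem there on the Torelli group, which we neither use nor reprove. What is new is the choice of $2q$ handles that lets this inequality be applied directly.
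\end{remark}

\section*{Organization}
Section~\ref{sec:topology} computes the effect of the handle attachments, Section~\ref{sec:d} collects what we need about correction terms, and Section~\ref{sec:proofs} proves Theorem~\ref{thm:main} and Corollary~\ref{cor:comp}. All manifolds are smooth, compact, and oriented.

\section{Topological constructions}\label{sec:topology}

Fix a pattern $P$ and a prime power $q$ dividing its winding number. Put $Y_K=\Sigma_q(P(K))$ and $h=|H_1(Y_U;\Z)|$. Recall that $q$-fold cyclic branched covers of knots are rational homology spheres, that they respect connected sum, and that the cover of a slice knot bounds a rational homology ball \cite{CG}.

Every loop in the exterior $E_K$ of the companion links $P(K)$ a multiple of $q$ times. This gives Seifert's decomposition \cite{Seifert}
\[
Y_K=M\cup E_K^{1}\cup\dots\cup E_K^{q},
\]
where the $E_K^i$ are copies of $E_K$, and the branched cover $M$ of the solid torus is independent of $K$. On the torus $T_i=\partial E_K^i\subset\partial M$, let $\mu_i$ be a lift of $\{*\}\times\partial D^2$ and let $\lambda_i$ be a lift of $S^1\times\{*\}$. These are the meridian and Seifert longitude of the $i$th copy of $K$, with their usual orientations.

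When $K=U$, each $E_U^i$ is a solid torus, and we isotope $\eta_i$ to be its core. Then $\mu_i$ is a longitude of $\eta_i$ and $\lambda_i$ is a positive meridian of $\eta_i$. Define a $q\times q$ rational matrix $\Lambda$ by
\[
\Lambda_{ij}=\lk_{Y_U}(\mu_i,\eta_j).
\]
Its off-diagonal entries are the numbers $\lk(\eta_i,\eta_j)$, so it is symmetric.

\begin{lemma}\label{lem:semidef}
The rows of $\Lambda$ sum to zero. Hence, under the hypothesis of Theorem~\ref{thm:main}, $\Lambda$ is nonzero and negative semidefinite.
\end{lemma}

\begin{proof}
The preimage of a disk $\{*\}\times D^2$ transverse to $P$ is a surface in $M$ with boundary $\mu_1\cup\dots\cup\mu_q$. It misses every $\eta_j$, so $\sum_i\Lambda_{ij}=0$. It follows that
\[
x^{\mathsf T}\Lambda x=-\sum_{i<j}\lk(\eta_i,\eta_j)\,(x_i-x_j)^2. \qedhere
\]
\end{proof}

\begin{lemma}\label{lem:indep}
If $c$ is a closed curve in $M$, then $h[c]=0$ in $H_1(Y_K;\Z)$. Disjoint closed curves in $M$ have the same linking number in $Y_K$ as in $Y_U$.
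\end{lemma}

\begin{proof}
Push $c$ into the interior of $M$. The cycle $hc$ bounds a 2-chain in $Y_U$, which we may take to meet each solid torus $E_U^i$ in meridional disks. The boundaries of these disks are parallel to $\pm\lambda_i$, so we can replace the disks by Seifert surfaces in $E_K^i$. The result is a 2-chain in $Y_K$ with boundary $hc$, and it agrees with the original chain inside $M$.
\end{proof}

Now choose a simple closed curve $\gamma_i=a_i\mu_i+b_i\lambda_i$ with $a_i>0$ on each $T_i$, and frame it by a parallel curve in $T_i$. Call the resulting framed link $\gamma\subset Y_K$. Let $M(\gamma)$ be the closed manifold obtained by Dehn filling $M$ along the slopes $\gamma_i$. It does not depend on $K$.

\begin{proposition}\label{prop:surgery}
For every knot $K$ the following hold.
\begin{enumerate}
\item Surgery on $\gamma\subset Y_K$ yields $M(\gamma)\,\#\,S^3_{a_1/b_1}(K)\,\#\cdots\#\,S^3_{a_q/b_q}(K)$.
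\item The linking matrix of $\gamma\subset Y_K$ has entries $a_ia_j\Lambda_{ij}+\delta_{ij}a_ib_i$. It is therefore independent of $K$ and congruent over $\Q$ to
\[
\Lambda+\diag(b_1/a_1,\dots,b_q/a_q).
\]
\end{enumerate}
\end{proposition}

\begin{proof}
(1) This argument is classical; compare \cite[Lemma 7.2]{Gordon}. A tubular neighborhood of $\gamma_i$ meets $T_i$ in an annulus. The two boundary circles of the annulus are framing curves, so they bound disjoint meridional disks in the surgery solid torus. Together with the rest of $T_i$, these disks form a separating sphere. They cut the surgery solid torus into two 3-dimensional 2-handles, attached along the slope $\gamma_i$ to $M$ and to $E_K^i$ respectively. Cutting along the $q$ spheres and capping off with balls thus gives $M(\gamma)$ and the manifolds $S^3_{a_i/b_i}(K)$.

(2) By Lemma~\ref{lem:indep} we may compute in $Y_U$. The framing of $\gamma_j$ is also represented by its push-off $\gamma_j^+$ normal to $T_j$ into $E_U^j$. In that solid torus $\gamma_j^+$ is homologous to $a_j\eta_j$. Hence
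\[
\lk(\gamma_i,\gamma_j^+)=a_j\lk(a_i\mu_i+b_i\lambda_i,\eta_j)=a_j(a_i\Lambda_{ij}+b_i\delta_{ij}).\qedhere
\]
\end{proof}

\section{$d$-invariants}\label{sec:d}

Behrens and Golla assign a rational number $\ud(Y,\mft)$ to every closed connected 3-manifold $Y$ with a torsion Spin$^c$ structure $\mft$. For rational homology spheres it is the $d$-invariant of Ozsv\'ath and Szab\'o \cite{OS}. We need the general version because the manifold $N$ will have positive first Betti number.

\begin{theorem}[{\cite[Theorem 1.1 and Proposition 3.7]{BG}}]\label{thm:BG}
The invariant $\ud$ is additive under connected sum. If $Z$ is a negative semidefinite 4-manifold with connected boundary $Y$, and $\mfs$ is a Spin$^c$ structure on $Z$ whose restriction to $Y$ is torsion, then
\[
c_1(\mfs)^2+b_2^-(Z)\le 4\,\ud(Y,\mfs|_Y)+2b_1(Y).
\]
\end{theorem}

Let $\dmax(Y)$ be the maximum of $\ud(Y,\mft)$ over the finitely many torsion Spin$^c$ structures on $Y$. It too is additive under connected sum. We use the inequality in the following form, in which no Spin$^c$ structure appears.

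\begin{lemma}\label{lem:bound}
Let $Z$ be a negative semidefinite 4-manifold with connected boundary $Y$, and let $x_1,\dots,x_r\in H_2(Z;\Z)$ span $H_2(Z;\Q)$. Then
\[
4\,\dmax(Y)+2b_1(Y)\ \ge\ -\sum_{i,j}|x_i\cdot x_j|.
\]
\end{lemma}

\begin{proof}
Let $H_0\subset H_2(Z;\Z)$ be the radical of the intersection form. It is a direct summand, since the quotient is torsion-free. Choose any Spin$^c$ structure $\mfs$ on $Z$. The class $c_1(\mfs)$ is characteristic, so it is even on $H_0$. Thus some $\beta\in H^2(Z;\Z)$ agrees with $\frac12c_1(\mfs)$ on $H_0$. After replacing $\mfs$ by $\mfs-\beta$, we may assume that $c_1(\mfs)$ vanishes on $H_0$.

Let $x_i^*\in H^2(Z;\Z)$ be the image of the Poincar\'e dual of $x_i$ under $H^2(Z,Y;\Z)\to H^2(Z;\Z)$. The intersection form is nondegenerate modulo $H_0$, so in rational cohomology $c_1(\mfs)=\sum t_ix_i^*$ for some $t_i\in\Q$. Adding $x_i^*$ to $\mfs$ increases $t_i$ by $2$, so we can arrange that $|t_i|\le1$ for all $i$. Each $x_i^*$ restricts to zero on $Y$, so $\mfs|_Y$ is torsion. Finally,
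\[
c_1(\mfs)^2=\sum_{i,j}t_it_j\,(x_i\cdot x_j)\ge-\sum_{i,j}|x_i\cdot x_j|,
\]
and Theorem~\ref{thm:BG} applies.
\end{proof}

Our other input is the surgery formula for L-space knots, as stated in \cite[Theorem 6.1]{OwensStrle}. Let $K$ be an L-space knot with symmetrized Alexander polynomial $\sum_j\alpha_jt^j$, and put $t_i(K)=\sum_{j>0}j\alpha_{|i|+j}$. For an integer $m>0$, the $d$-invariants of $S^3_{\pm m}(K)$ are
\[
d(S^3_m(K),i)=d(S^3_m(U),i)-2t_i(K),\qquad d(S^3_{-m}(K),i)=-d(S^3_m(U),i),
\]
where $|i|\le m/2$ and $d(S^3_m(U),i)=\frac{(m-2|i|)^2}{4m}-\frac14$. The positive torus knot $T_{2,2k+1}$ is an L-space knot with $t_i=\max\{0,\lceil (k-|i|)/2\rceil\}$. So $2t_i\ge k-m/2$ in the range above, and
\begin{equation}\label{eq:torus}
\dmax\bigl(S^3_m(T_{2,2k+1})\bigr)\le m-k,\qquad \dmax\bigl(S^3_{-1}(T_{2,2k+1})\bigr)=0.
\end{equation}

\section{Proofs of the main results}\label{sec:proofs}

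\begin{proof}[Proof of Theorem~\ref{thm:main}]
\emph{Step 1: Choosing the slopes.}
By Lemma~\ref{lem:semidef}, $\Lambda$ is negative semidefinite and nonzero, so after renumbering $\Lambda_{11}<0$. The matrix $\Lambda+\diag(0,-1,\dots,-1)$ is then negative definite. Indeed, both summands are negative semidefinite, the second form vanishes only on multiples of the first basis vector, and the first form is negative on that vector. Definiteness is an open condition, so we can fix an integer $m>0$ for which
\[
\Lambda+\diag(1/m,-1,\dots,-1)
\]
is negative definite. Set
\[
\gamma=(m\mu_1+\lambda_1,\ \mu_2-\lambda_2,\ \dots,\ \mu_q-\lambda_q),\qquad \gamma'=(\mu_1,\dots,\mu_q).
\]
Let $N=M(\gamma)\#M(\gamma')$, and let $Q$ be the block sum of the linking matrices of $\gamma$ and $\gamma'$. By Proposition~\ref{prop:surgery}(2), the first block is negative definite and the second is $\Lambda$. So $Q$ is negative semidefinite. None of $m$, $N$, $Q$ depends on the companion.

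\smallskip
\emph{Step 2: Building the 4-manifold.}
Let $K=T_{2,2k+1}$, and suppose that $P(K)\#P(-K)$ is slice. Then $Y_K\#Y_{-K}$ bounds a rational homology ball $B$. Form $Z$ by attaching $2q$ two-handles to $B$, along $\gamma$ in the summand $Y_K$ and along $\gamma'$ in the summand $Y_{-K}$. Since $S^3_{1/0}(-K)=S^3$, Proposition~\ref{prop:surgery}(1) gives
\[
\partial Z=N\,\#\,S^3_m(K)\,\#\,\bigl(\#^{q-1}S^3_{-1}(K)\bigr).
\]
By Lemma~\ref{lem:indep}, $h$ times each attaching circle bounds a 2-chain in $\partial B$. Capping these chains off with $h$ copies of the corresponding core gives classes $x_1,\dots,x_{2q}\in H_2(Z;\Z)$ with $x_i\cdot x_j=h^2Q_{ij}$. They span $H_2(Z;\Q)$ because $B$ is a rational homology ball. In particular, $Z$ is negative semidefinite.

\smallskip
\emph{Step 3: Bounding $k$.}
Lemma~\ref{lem:bound}, additivity, and \eqref{eq:torus} now give
\[
-h^2\sum_{i,j}|Q_{ij}|\ \le\ 4\,\dmax(\partial Z)+2b_1(\partial Z)\ \le\ 4\,\dmax(N)+2b_1(N)+4(m-k).
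\]
The quantities $h$, $Q$, $N$, and $m$ do not depend on $k$, so this fails for all sufficiently large $k$.
\end{proof}

\begin{remark}
The proof uses only that $\Lambda$ is nonzero and negative semidefinite. Mirroring $P$ negates $\Lambda$ and mirrors the knot $P(T_{2,2k+1})\#P(-T_{2,2k+1})$. The conclusion of Theorem~\ref{thm:main} therefore holds whenever $\Lambda$ is nonzero and semidefinite of either sign.
\end{remark}

\begin{proof}[Proof of Corollary~\ref{cor:comp}]
Let $v\neq0$ be the winding number of $R$. The winding number of $P\circ R$ is $v$ times that of $P$, so it is divisible by $q$. We have $\Sigma_q((P\circ R)(U))=Y_{R(U)}$. The curve $\eta$ of $P\circ R$ lies in $E_{R(U)}$, where it is homologous to $v$ times the meridian. Its $i$th lift is thus homologous to $v\mu_i$ within $E^i_{R(U)}$. These pieces are disjoint, so for $i\ne j$ the $i$th and $j$th lifts have linking number
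\[
v^2\lk_{Y_{R(U)}}(\mu_i,\mu_j)=v^2\Lambda_{ij},
\]
by Lemma~\ref{lem:indep}. Hence Theorem~\ref{thm:main} applies to $P\circ R$.
\end{proof}

\end{document}
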